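\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\sla}[1]{#1\!\!\!/}

\title{Heavy-Flavor Contribution to Bhabha Scattering\\ at Three Loops and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the $L$-loop QED corrections to Bhabha scattering that contain $L-1$
closed heavy-flavor loops, for every $L$, in terms of the photon self-energy.
The heavy masses are arbitrary and only the electron mass is treated as small.
The box diagrams, in which both photons are now dressed, reduce to a two-fold
integral with one elementary kernel, the same at all orders. At three loops we
evaluate the result in closed form at high energy and in the decoupling limit.
\end{abstract}

\section{Introduction}

Bhabha scattering \cite{Bha}, $e^+e^-\to e^+e^-$, has a large rate and a final
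state that is easy to detect. At low energy or at small angle it is governed
almost entirely by QED. It is therefore the usual reference process for the
luminosity of electron-positron colliders. Its theoretical error passes to
every cross section normalized to it, and the goal of $10^{-4}$ set for the
FCC-ee \cite{FCC} motivates calculations beyond the second order.

Closed loops of fermions heavier than the electron need special care, because
their mass $m_f$ is often comparable with the energy. Bonciani, Ferroglia and
Penin \cite{BFP1,BFP2} computed their two-loop contribution assuming only
\begin{equation}
s,\ |t|,\ |u|,\ m_f^2\ \gg\ m_e^2 ;
\label{hier}
\end{equation}
see \cite{BF} for a review. Under the same assumption we extend that result to
all loop orders. We obtain:
\begin{itemize}
\item[i)] the $L$-loop amplitude with $L-1$ heavy-flavor loops, for any number
of flavors with different masses, Eqs.~(\ref{R})--(\ref{Lam});
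\item[ii)] a generating function for its high-energy limit, and the explicit
three-loop term including the constant, Eqs.~(\ref{HE}) and
(\ref{B2})--(\ref{V2});
\item[iii)] its leading large-mass behavior for all $L\ge3$, Eq.~(\ref{dec}).
\end{itemize}

\section{Perturbative Corrections}

The one-loop corrections have long been known \cite{BDH}. At two loops the
massless amplitude was found in \cite{Bern}, the photonic corrections for small
$m_e$ in \cite{Pen}, and the electron-loop corrections in \cite{eloop}. The full
dependence on $m_e$ followed in \cite{Delto}. The two-loop heavy-flavor terms
were first obtained for $m_f^2\ll s,|t|,|u|$ \cite{BM,Act} and then for any $m_f$
\cite{BFP1,BFP2}. Dispersion relations give the same terms together with the
hadronic ones \cite{disp}. At three loops the amplitude has recently been
computed with all fermions massless \cite{3L}. That result does not contain the
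dependence on $m_f$, and we know of no three-loop Bhabha calculation that does.

The new feature at three loops is a box with a fermion loop on each photon.
Several existing methods bear on it. Disperon QED \cite{disperon} writes a box
with two form factors as a double dispersion integral over numerically evaluated
one-loop amplitudes, and has been applied to $e^+e^-\to\pi^+\pi^-$. Fael
\cite{Fael} expressed the two-loop hadronic corrections to $\mu e$ scattering,
where one photon is dressed, through space-like data. The idea of writing a box
with two form factors as an integral over two space-like virtualities was used
by Borisyuk and Kobushkin \cite{BK} for electron-proton scattering. Boxes with
two chains of massless loops were studied at large loop momentum in \cite{BS}.

We borrow the treatment of the electron mass from \cite{BFP1,BFP2}. The Mellin
representation of fermion-loop chains is also standard \cite{Beneke,FGdR}. What
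we add is the explicit kernel for both Bhabha channels and the results that
follow from it.

\section{Heavy Flavor Corrections}

\subsection{The result}

An $L$-loop diagram has $2L+2$ vertices. Suppose that it has no closed electron
loop and at least $L-1$ heavy loops. By Furry's theorem each loop carries an even
number of vertices, so the two open electron lines carry two or four in total.
With two, the diagram is a correction to the exchanged photon propagator. With
four, every heavy loop has exactly two vertices. The diagram is then a one-loop
vertex, external-leg or box graph with fermion loops inserted in its photons.

We renormalize on shell and write the photon propagator as
$-ig_{\mu\nu}\,d(-q^2)/q^2$, with
\begin{equation}
d(K^2)=\frac1{1-P(K^2)},\qquad \delta=d-1,\qquad P(0)=0 .
\end{equation}
At one loop,
\begin{equation}
P=\sum_f\beta_f\,\Pi\Big(\frac{K^2}{m_f^2}\Big),\quad
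\beta_f=\frac{\alpha N_cQ_f^2}{3\pi},\quad
\Pi(z)=6\int_0^1\!d\xi\,\xi(1-\xi)\ln[1+\xi(1-\xi)z].
\end{equation}
The higher-order irreducible parts of $P$ are process independent, and we take
them as input (see \cite{SE} for two and three loops). All formulas are
understood order by order in $P$. We use only that $P$ obeys a once-subtracted
dispersion relation and grows logarithmically, so $P$ may include hadrons. We
assume that $s$ is not exactly at a threshold.

Let $x=s$ or $t$ be the invariant carried by the exchanged photons, and let $y,w$
be the other two. Define
\begin{equation}
X=-x-i0,\qquad r_y=\frac{X}{-y-i0},\qquad
\ln\frac yw=\ln(-y-i0)-\ln(-w-i0),
\end{equation}
and similarly $r_w$. In terms of the helicity amplitudes divided by their Born
values, the cross section is
\begin{equation}
\frac{d\sigma}{d\Omega}=\frac{\alpha^2}{2s}\left[
\frac{s^2}{t^2}|R_-(t,s)|^2+\frac{t^2}{s^2}|R_-(s,t)|^2
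+u^2\Big|\frac{R_+(t,u)}{t}+\frac{R_+(s,u)}{s}\Big|^2\right].
\label{xs}
\end{equation}
Up to terms that vanish with $m_e$, the diagrams listed above sum to
\begin{equation}
R_\pm(x,y)=d(X)\Big\{1+\frac{\alpha}{2\pi}\big(2F\pm B_0+2V[\delta]\big)\Big\}
\pm\frac{\alpha}{2\pi}B[f],\qquad
f=d(K_1^2)\,d(K_2^2)-d(X).
\label{R}
\end{equation}
Here $F$ and $B_0$ are the known one-loop vertex and box functions \cite{BDH}.
With a photon mass $\lambda$ and $L_e=\ln(X/m_e^2)$, they read
\begin{equation}
F=(1-L_e)\ln\frac{m_e^2}{\lambda^2}-\frac{L_e^2}2+\frac{3L_e}2-2+\zeta_2,\qquad
B_0=2\ln\frac yw\,\ln\frac X{\lambda^2}+H_0 ,
\end{equation}
with $H_0$ given in Eq.~(\ref{Hs}). The vertex correction is
\begin{equation}
V[\delta]=-\int_0^\infty\frac{d\kappa}{\kappa}
\Big[(1+\kappa)^2\ln\Big(1+\frac1\kappa\Big)-\kappa-\frac32\Big]\,\delta(\kappa X).
\label{V}
\end{equation}
Our central result is the box correction
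\begin{equation}
B[f]=\frac4\pi\int_{-\infty}^{\infty}\!d\tau\int_{-\infty}^{1}\!dc\,
\big[\Lambda(c,r_y)-\Lambda(c,r_w)-\Delta(c,\tau,r_w)\big]\,f ,
\label{B}
\end{equation}
in which $f$ is evaluated at
\begin{equation}
K_{1,2}^2=X\kappa_{1,2},\qquad \kappa_{1,2}=k\,e^{\pm\tau},\qquad
k=\frac1{2(\cosh\tau-c)} .
\end{equation}
Set $n=\sqrt{1-c^2}$ and $\chi=\arccos c$ for $|c|<1$, and $n=0$, $\chi=\pi$ for
$c<-1$. With $c_r=\sqrt{1+r}$ and $\eta=r/(1+r)$, the kernel is
\begin{align}
\Delta(c,\tau,r)&=\eta k\big[2(\chi+c\Lambda)(1+\eta ck)-k(n+r\Lambda)\big],
\label{Del}\\
\Lambda(c,r)&=\frac{1}{\sqrt{n^2+r}}\,\mathrm{artanh}\frac{n}{\sqrt{n^2+r}}
+\frac{\pi\,\Theta(-c-c_r)}{\sqrt{c^2-c_r^2}} .
\label{Lam}
\end{align}

For $x=t$ these formulas hold as written, with $r=t/u$ or $r=t/s+i0$. Only
space-like values of $P$ then occur. For $x=s$ one has $r<-1$. The terms
containing the second part of $\Lambda$ are then integrated in $c$ from $-\infty$
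to $0$, and on along the imaginary axis to $-c_r=i\sqrt{-1-r}$, with a positive
square root throughout.

The term with $L-1$ loops follows by expanding $d$. Write $P_i=P(K_i^2)$, with $P$
at one loop. At three loops the correction to $R_\pm-d(X)$ is
\begin{equation}
\frac{\alpha}{2\pi}\Big\{P(X)^2(2F\pm B_0)+2P(X)V[P]+2V[P^2]
\pm B\big[P_1^2+P_1P_2+P_2^2-P(X)^2\big]\Big\}.
\label{three}
\end{equation}
In Eq.~(\ref{R}), all dependence on $\lambda$ and $m_e$ sits in the one-loop
functions that multiply $d(X)$. Soft emission multiplies the same dressed Born
cross section by the usual one-loop factor \cite{YFS}. Hence $\lambda$ cancels as
at one loop, and a single collinear logarithm remains for every $L$.

We now derive Eqs.~(\ref{R})--(\ref{Lam}).

\subsection{The electron mass and the vertex}

In the boxes we split $d(K_1^2)d(K_2^2)=d(X)+f$. The first term gives $d(X)B_0$.
After symmetrizing in the photon momenta $q_1,q_2$, the second gives an integrand
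proportional to $f\,T^{\mu\nu}T'_{\mu\nu}/(q_1^2q_2^2)$. Here $T$ and $T'$ are the
transverse tree-level Compton tensors of the two electron lines.

For $m_e=\lambda=0$ this integral can diverge, at most logarithmically, only where
a photon is soft or collinear to an external leg. In the soft regions $f$
vanishes linearly. In a collinear region the leading part of one tensor is
proportional to the photon momentum, which annihilates the other tensor. This is
the cancellation used in \cite{BFP1,BFP2,FT}, and it does not depend on $f$.
Thus $B[f]$ can be computed at $m_e=\lambda=0$. To define the separate diagrams
we multiply $f$ by $(\kappa_1\kappa_2)^\epsilon$, where $\kappa_i=-q_i^2/X$, and
let $\epsilon\to0^+$ in their sum.

In the vertex we split $d=1+\delta$. Since $\delta(K^2)/K^2$ is a superposition of
massive propagators, its contribution is also finite at $m_e=0$. For
$\delta=K^2/(K^2+\mu^2)$, the one-loop vertex subtracted at $X=0$ is
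$(\alpha/2\pi)V$, with
\begin{equation}
V=-\int_{\xi_1+\xi_2<1}\!d\xi_1d\xi_2\Big[\ln(1+z)
+\frac{(1-\xi_1)(1-\xi_2)}{\xi_1\xi_2}\frac z{1+z}\Big],\qquad
z=\frac{X\xi_1\xi_2}{\mu^2(1-\xi_1-\xi_2)} .
\end{equation}
Introduce the Mellin representation
\begin{equation}
\delta(K^2)=\int\frac{da}{2\pi i}\,\hat\delta(a)\,(K^2)^a,\qquad 0<\mathrm{Re}\,a<1 .
\label{Mel}
\end{equation}
The transforms of $z/(1+z)$ and $\ln(1+z)$ are $\pi/\sin\pi a$ and
$\pi/(a\sin\pi a)$. The parameter integrals are then Euler integrals, and by
linearity, for any $\delta$,
\begin{equation}
V[\delta]=-\int\frac{da}{2\pi i}\,\hat\delta(a)X^a\,
\frac{2\pi}{a(1+a)(2+a)\sin\pi a}.
\label{VM}
\end{equation}
The last factor equals
$\int_0^\infty d\kappa\,\kappa^{a-1}\int_0^1d\xi\,(1-\xi)^2/(\xi+\kappa)$, which
gives Eq.~(\ref{V}). This vertex formula is equivalent to the known dispersive
one \cite{KKKS}.

\subsection{Boxes with power-like propagators}

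By Eq.~(\ref{Mel}) it suffices to compute the boxes with the weight
$\kappa_1^a\kappa_2^b$. We take $0<a,b<1/4$ and put $\sigma=a+b$. Complex exponents
with real parts in this range follow by analyticity.

Consider two distinct massless fermions of equal charge,
$p_1+p_2\to p_3+p_4$, with $x=(p_1-p_3)^2$ and $y=(p_1+p_2)^2$. Start from $X>0$
and $r=r_y>0$. The ratio of the direct box to the Born amplitude is
\begin{equation}
\frac{\alpha x}{4\pi}\int\frac{d^4q_1}{i\pi^2}\,
\frac{\mathcal N\,\kappa_1^a\kappa_2^b}{q_1^2\,q_2^2\,(p_1-q_1)^2(p_2+q_1)^2}.
\end{equation}
We call it $(\alpha/2\pi)S$ for equal helicities and $(\alpha/2\pi)C$ for opposite
helicities. In the first case the Fierz identities give
\[
\mathcal N=4(p_1-q_1)\cdot(p_2+q_1)=2\big[y-(p_1-q_1)^2-(p_2+q_1)^2\big].
\]
In the second they give the spinor structure
$4[\bar u_3(\sla p_2+\sla q_1)u_1][\bar u_4(\sla p_1-\sla q_1)u_2]$, and
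\[
[\bar u_3\sla p_2u_1][\bar u_4\sla p_1u_2]
=\tfrac y2\,[\bar u_3\gamma^\mu u_1][\bar u_4\gamma_\mu u_2].
\]
Let $\xi_1,\xi_3$ be the Feynman parameters of the fermions, $\xi_2,\xi_4$ those of
the photons, and $l$ the shifted loop momentum. For opposite helicities we then
have $\mathcal N\to-l^2+2y(1-\xi_1)(1-\xi_3)$.

Put $\mathcal F=\xi_1\xi_3/r+\xi_2\xi_4$. Let $\langle\cdot\rangle$ denote the integral
over the simplex with weight $\xi_2^{-a}\xi_4^{-b}/[\Gamma(1-a)\Gamma(1-b)]$. Then
\begin{align}
S&=\Phi-\frac{2g}{\sigma},\qquad
\Phi=\frac{\Gamma(2-\sigma)}r\langle\mathcal F^{\sigma-2}\rangle,\qquad
g=\frac{\Gamma(a)\Gamma(b)\Gamma(1-\sigma)}{\Gamma(1-a)\Gamma(1-b)\Gamma(\sigma)},
\nonumber\\
C&=\frac{\Gamma(2-\sigma)}r\langle(1-\xi_1)(1-\xi_3)\mathcal F^{\sigma-2}\rangle
-\Gamma(1-\sigma)\langle\mathcal F^{\sigma-1}\rangle ,
\end{align}
where $g/\sigma$ is the triangle left when a fermion propagator cancels.
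Splitting the two terms of $\mathcal F$ by a Mellin--Barnes integral gives
\begin{equation}
\Phi=\int\frac{dz}{2\pi i}\,G(z)\,r^{-z},\qquad
G=\frac{\Gamma(z)^2\Gamma(1-z)\Gamma(1-\sigma+z)\Gamma(a-z)\Gamma(b-z)}
{\Gamma(1-a)\Gamma(1-b)\Gamma(\sigma)},
\label{MB}
\end{equation}
with $0<\mathrm{Re}\,z<\min(a,b)$.

The factor $(1-\xi_1)(1-\xi_3)$ multiplies $G$ by
$1-2z/\sigma+z^2/[\sigma(\sigma+1)]$. The last term of $C$ has the integrand
$zG\,r^{-z}/[\sigma(\sigma+1)]$, on a contour just to the left of $z=0$. We move
this contour to the right, using $G\simeq g/z^2$ near $z=0$. With
$\theta=-r\partial_r$, the result is
\begin{equation}
D\equiv C-S=-\frac{2\,\theta\Phi}{\sigma}
+\frac{\theta(\theta+1)\Phi}{\sigma(\sigma+1)}
+\frac{2g}\sigma-\frac{g}{\sigma(\sigma+1)} .
\label{D}
\end{equation}

The crossed box follows from $p_2\leftrightarrow-p_4$. This exchanges $y$ with $w$
and $S$ with $C$, and reverses the sign. For equal helicities the sum of the two
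boxes is therefore
\begin{equation}
\mathcal B(a,b)=S(r_y)-C(r_w)=\Phi(r_y)-\Phi(r_w)-D(r_w).
\label{Bab}
\end{equation}
For opposite helicities it is minus the same expression with $y\leftrightarrow w$.
Crossing to $e^+e^-$ scattering gives the signs in Eqs.~(\ref{xs}) and (\ref{R}).

Barnes' integral for ${}_2F_1(a,b;1;1-v)$ \cite[Eq.~15.6.7]{DLMF}, together with
$\int_0^\infty dv\,v^{-z}/(v+r)=\Gamma(z)\Gamma(1-z)r^{-z}$, turns Eq.~(\ref{MB}) into
\begin{equation}
\Phi(r)=\int_0^\infty\frac{J(v)\,dv}{v+r},\qquad
J(v)=\frac{\Gamma(a)\Gamma(b)}{\Gamma(\sigma)}\,{}_2F_1(a,b;1;1-v),\qquad J(0)=g .
\label{J}
\end{equation}

\subsection{The kernel}

We must now write $\Phi$ and $D$ as integrals of $\kappa_1^a\kappa_2^b$ against
kernels that do not depend on $a$ and $b$. Define
\begin{equation}
W_j(c)=\int_{-\infty}^\infty d\tau\,k^j\kappa_1^a\kappa_2^b
=\int_{-\infty}^\infty\frac{e^{(a-b)\tau}\,d\tau}{(2\cosh\tau-2c)^{\sigma+j}} .
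\end{equation}
These functions are analytic off $[1,\infty)$ and obey
$W_j'=2(\sigma+j)W_{j+1}$. In the left half-plane they are
$O(|c|^{-j-2\min(a,b)}\ln|c|)$. Expansion in $c$ gives
\[
W_0=\frac1{2\Gamma(\sigma)}\sum_{j\ge0}\frac{(2c)^j}{j!}\,
\Gamma\Big(a+\frac j2\Big)\Gamma\Big(b+\frac j2\Big).
\]
The average of $\cos^{2j}\varphi$ is $(1/2)_j/j!$, so
\begin{equation}
J(v)=\frac2\pi\int_0^\pi d\varphi\;W_0\big(\sqrt{1-v}\,\cos\varphi\big).
\label{JW}
\end{equation}
This follows from the series for $|1-v|<1$, and by analyticity for all $v>0$.

Insert Eq.~(\ref{JW}) in Eq.~(\ref{J}) and integrate over $v$ at fixed argument of
$W_0$. The ranges $v<1$ and $v>1$ give the two terms of
\begin{equation}
\Phi=\frac4\pi\int_{-1}^1\!dc\,W_0(c)\int_0^n\frac{dn'}{r+n^2-n'^2}
+2\int_{-\infty}^\infty\frac{dh\;W_0(ih)}{\sqrt{c_r^2+h^2}} .
\end{equation}
In the second term we wrap the contour $c=ih$ around the cut $c<-c_r$. It becomes
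$4\int_{-\infty}^{-c_r}dc\,W_0/\sqrt{c^2-c_r^2}$. Hence
\begin{equation}
\Phi=\frac4\pi\int_{-\infty}^1dc\,\Lambda(c,r)\,W_0(c).
\label{PhiK}
\end{equation}

The factors $1/\sigma$ and $1/(\sigma+1)$ in Eq.~(\ref{D}) are removed by integrating
by parts. Differentiation of Eq.~(\ref{Lam}) gives, as distributions in $c$,
\begin{equation}
\partial_c(c\Lambda)+2(1+r)\partial_r\Lambda=\frac{\chi'}{r},\qquad
\partial_c\big[(1+r-c^2)\Lambda\big]+c\Lambda=n'=c\chi' .
\end{equation}
The second part of $\Lambda$ solves the homogeneous equations. It follows that the
functions
\begin{equation}
U_1=\frac{\chi-rc\Lambda}{2(1+r)},\qquad
U_2=\frac{(1+r)(2+r)n-2(1+2r)c\chi+r^2(2c^2-1-r)\Lambda}{4(1+r)^2}
\end{equation}
satisfy $\partial_cU_1=r\partial_r\Lambda$ and $\partial_cU_2=(r\partial_r-1)U_1$. In
particular $\partial_c^2U_2=\theta(\theta+1)\Lambda$. We also have $(n-c\chi)'=-\chi$,
and $g=-(2/\pi)\int dc\,\chi'W_0$ by Eq.~(\ref{JW}). Therefore
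\begin{align}
\frac{\theta\Phi}\sigma&=\frac8\pi\int dc\,U_1W_1, &
\frac{\theta(\theta+1)\Phi}{\sigma(\sigma+1)}&=\frac{16}\pi\int dc\,U_2W_2,\nonumber\\
\frac g\sigma&=\frac4\pi\int dc\,\chi W_1, &
\frac g{\sigma(\sigma+1)}&=\frac8\pi\int dc\,(n-c\chi)W_2 .
\end{align}
No boundary terms arise. At $c\to-\infty$ this follows from the decay of $W_j$,
since $U_1=O(1)$ and $U_2=O(c)$. At $c\to1$, $W_0$ is bounded and
$W_1=O(n^{-1-2\sigma})$, while $U_1$ and $n-c\chi$ are $O(n^3)$ and $U_2=O(n^5)$.

By Eq.~(\ref{D}), the kernel of $D$ in units of $4/\pi$ is
\[
-4kU_1+4k^2U_2+2k\chi-2k^2(n-c\chi)=\Delta .
\]
Together with Eqs.~(\ref{Bab}) and (\ref{PhiK}), this proves Eq.~(\ref{B}) for the
weight $\kappa_1^a\kappa_2^b$. By linearity it holds for
$(\kappa_1\kappa_2)^\epsilon f$.

To remove $\epsilon$ we examine the three ends of the integration domain.
\begin{itemize}
\item[i)] \emph{Soft}, $|\tau|\to\infty$. One $\kappa_i$ tends to $0$ and the other to
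$1$, and $f=O\big((1+|c|)e^{-|\tau|}\big)$. For $c\le0$ both $\kappa_i\le1$, so $f$ is
also bounded. Thus $\int d\tau\,|f|=O(\ln|c|)$ at large $|c|$.
\item[ii)] \emph{Collinear}, $c\to-\infty$. Here
$\Lambda(c,r_y)-\Lambda(c,r_w)=O(|c|^{-3})$, $\chi+c\Lambda=O(c^{-2})$ and
$k\le1/(2|c|)$. The full kernel is $O(|c|^{-3})$, uniformly in $\tau$. This displays
the collinear cancellation explicitly.
\item[iii)] \emph{Ultraviolet}, $c\to1$ and $\tau\to0$. Here
$k\simeq1/(\tau^2+n^2)$, $|dc|\simeq n\,dn$ and
$\Lambda=n/r-2n^3/(3r^2)+O(n^5)$. This gives
\begin{equation}
\Delta=2kn-\tfrac23k^2n^3+O(n),
\label{UV}
\end{equation}
which is integrable against $k^{2\epsilon}$ times any power of $\ln k$.
\end{itemize}
The singularity at $c=-c_r$ is integrable. Dominated convergence now gives
Eq.~(\ref{B}) for $X>0$ and independent $r_y,r_w>0$.

It remains to continue to the physical region. For $x=t$ we let $r\to t/s+i0$, and
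the end point $-c_r$ returns to the real axis. For $x=s$ we rotate
$X=|X|e^{-i\psi}$ from $\psi=0$ to $\pi$ at fixed $y,w<0$. The point $-c_r$ moves in
the quadrant $\mathrm{Re}\,c\le0\le\mathrm{Im}\,c$ and drags the contour with it.
There $0\le\arg k<\pi/2$, so both $K_i^2$ stay on the physical sheet. At $\psi=\pi$
we obtain the contour stated after Eq.~(\ref{Lam}). This completes the derivation.

\subsection{Small heavy-flavor mass}

Put $\gamma=\Gamma(1+a)\Gamma(1+b)/\Gamma(1+\sigma)$ and
\begin{equation}
M(r)=(1+r)\int_0^\infty\!dv\,\frac{{}_2F_1(1+a,1+b;2;1-v)}{v+r},\qquad
A(r)=\int_0^r\frac{M(r')\,dr'}{1+r'} .
\label{M}
\end{equation}
Integration by parts in Eq.~(\ref{J}) gives $\theta\Phi=g-\sigma\gamma\eta M$. The
terms with $g$ then cancel in Eq.~(\ref{D}). With
$\mathcal D[M]=\eta\,r\partial_rM-\eta^2M$, we find
$\mathcal B=(1/a+1/b)\ln(y/w)+H$, where
\begin{equation}
H(a,b)=\Big(g-\frac1a-\frac1b\Big)\ln\frac yw+\sigma\gamma\big[A(r_y)-A(r_w)\big]
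-\gamma\Big[2\eta M+\frac{\mathcal D[M]}{1+\sigma}\Big]_{r=r_w}.
\label{H}
\end{equation}
The function $H$ is holomorphic for $\mathrm{Re}\,a,\mathrm{Re}\,b>-1$ and
$\mathrm{Re}\,\sigma<1$. Indeed the integrals (\ref{M}) converge there, and
$abg/\sigma=1$ when $a=0$ or $b=0$.

Write $f=\delta(K_1^2)\delta(K_2^2)+\delta(K_1^2)+\delta(K_2^2)-\delta(X)$ and use
Eq.~(\ref{Mel}). The last three terms produce
$\mathcal B(a+\epsilon,\epsilon)+\mathcal B(\epsilon,a+\epsilon)
-\mathcal B(\epsilon,\epsilon)$, in which the pole in $\epsilon$ cancels. The poles
$1/a$ and $1/b$ produce
\begin{equation}
I(X)=\int\frac{da}{2\pi i}\,\frac{\hat\delta(a)X^a}{a}
=\int_0^X\frac{dK^2}{K^2}\,\delta(K^2).
\end{equation}
For $X\gg m_f^2$ we move the contours to the left. The only pole of $\hat\delta$ in
$-1<\mathrm{Re}\,a<1$ is at $a=0$, and in its residue a factor $a$ acts as
$X\partial_X$. Thus, to all orders in $P$,
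\begin{equation}
B[f]=2\ln\frac yw\;d(X)\,I(X)
+H\big(X_1\partial_{X_1},X_2\partial_{X_2}\big)\,d(X_1)d(X_2)\Big|_{X_i=X}
-H(0,0)\,d(X).
\label{HE}
\end{equation}
Here $d$ takes its logarithmic asymptotic form, so the series of derivatives
terminates at each order. The corrections are $O(m_f^2/X)$ up to logarithms. As
usual, the expansion is made for $X,r>0$ and then continued.

At three loops we need $H$ through second order in $a$ and $b$. We have
$\gamma=1-\zeta_2ab+\dots$ and $g=1/a+1/b+2\zeta_3\sigma^2+\dots$, while
\begin{align}
(1-v)\,{}_2F_1(1+a,1+b;2;1-v)
&=\sum_{j\ge1}\frac{(1-v)^j}{j}\prod_{i=1}^{j-1}
\Big(1+\frac\sigma i+\frac{ab}{i^2}\Big)\nonumber\\
&=\frac{v^{-\sigma}-1}\sigma+ab\,h(v)+\dots,
\end{align}
with $h(v)=\int_v^1\Li_2(1-v')\,dv'/v'$. Let $\ell=\ln r$. The first term
contributes to $M$
\[
\frac1\sigma\Big[\frac{\pi(r^{-\sigma}-\cos\pi\sigma)}{\sin\pi\sigma}+\ell\Big]
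=M_0+\sigma M_1+\sigma^2M_2+\dots,
\]
where
\begin{equation}
M_0=\tfrac12(\ell^2+\pi^2),\qquad M_1=-\tfrac13\ell M_0,\qquad M_2=\tfrac16M_0^2 .
\end{equation}

The coefficient $M_{ab}$ of $ab$ obeys $r\partial_rM_{ab}=-r\int_0^\infty dv\,h/(v+r)^2$.
One more derivative gives
\[
(r\partial_r)^2M_{ab}=r\int_0^\infty dv\,\frac{\Li_2(1-v)}{(v+r)^2}=\zeta_2-\eta M_0 .
\]
Since $h\simeq-\zeta_2\ln v-2\zeta_3$ at small $v$, we have
$r\partial_rM_{ab}\simeq\zeta_2\ell+2\zeta_3$ at small $r$. The factor $1+r$ in
Eq.~(\ref{M}) gives $M_{ab}(-1)=0$. These two conditions fix $M_{ab}=N+\zeta_2M_0$.
Below, all polylogarithms have argument $-r$:
\begin{align}
N&=M_0\Li_2-2\ell(\Li_3-\zeta_3)+3(\Li_4-\zeta_4),\nonumber\\
A_0&=-M_0\Li_1+\ell\,\Li_2-\Li_3,\nonumber\\
A_1&=-M_1\Li_1-\tfrac16(3\ell^2+\pi^2)\Li_2+\ell\,\Li_3-\Li_4 .
\end{align}
Here $A_j=\int_0^rM_j\,dr'/(1+r')$. Then
$H=H_0+\sigma H_1+\sigma^2H_2+abH_{ab}+\dots$, with
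\begin{align}
H_0&=-2\eta M_0-\mathcal D[M_0],\nonumber\\
H_1&=A_0(r_y)-A_0(r_w)-2\eta M_1-\mathcal D[M_1-M_0],\nonumber\\
H_2&=A_1(r_y)-A_1(r_w)+2\zeta_3\ln\frac yw-2\eta M_2-\mathcal D[M_2-M_1+M_0],\nonumber\\
H_{ab}&=-2\eta N-\mathcal D[N].
\label{Hs}
\end{align}
The argument is $r_w$ wherever it is not shown, so that $\eta=-x/y$.

For one flavor we also need the Mellin transforms of $\Pi$ and $\Pi^2$. For a
function $\phi$, write its Taylor series as $\sum_{j\ge1}(-1)^{j-1}\phi_jz^j$. Let
$\Omega=4\,\mathrm{arsinh}^2(\sqrt z/2)$. Then
\[
\Omega_j=\frac{2}{j^2}\binom{2j}{j}^{-1},\qquad
\Pi_j=\frac{3(1+j)}{j(1+2j)(3+2j)}\binom{2j}{j}^{-1}.
\]
The closed form $\Pi=4/z-5/3+(1-2/z)\sqrt{(1+4/z)\,\Omega}$ implies
\[
\Pi^2=\Big(\frac4z-\frac53\Big)\Big(2\Pi+\frac53-\frac4z\Big)
+\Big(1-\frac{12}{z^2}+\frac{16}{z^3}\Big)\Omega .
\]
Therefore
\begin{align}
(\Pi^2)_j&=-\tfrac{10}3\Pi_j-8\Pi_{j+1}+\Omega_j-12\Omega_{j+2}-16\Omega_{j+3}\nonumber\\
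&=\frac{2(1-j)(6+13j+4j^2)}{j^2(1+2j)(2+j)(3+j)}\binom{2j}{j}^{-1}.
\label{Pi2}
\end{align}
These coefficients are holomorphic and polynomially bounded for
$\mathrm{Re}\,j>0$, away from $j=0$. Ramanujan's master theorem \cite{Hardy} then
gives $\hat\phi(a)=\pi\phi_a/\sin\pi a$. Near $a=0$,
\begin{align}
e^{5a/3}\,\widehat\Pi&=\frac1{a^2}\Big[1+\frac{31}{18}a^2
+\Big(2\zeta_3-\frac{197}{81}\Big)a^3+\dots\Big],\nonumber\\
e^{5a/3}\,\widehat{\Pi^2}&=\frac2{a^3}\Big[1+\Big(2\zeta_3-\frac{359}{324}\Big)a^3
+\Big(\frac76-3\zeta_4\Big)a^4+\dots\Big].
\end{align}

Let $L_f=\ln(X/m_f^2)-5/3$, so that $P\to\beta_fL_f$. Expand
$B=\sum_{j\ge1}\beta_f^jB_j$ and $V=\sum_{j\ge1}\beta_f^jV_j$. Equation~(\ref{HE}) and
the residue of Eq.~(\ref{VM}) at $a=0$ give at two loops
\begin{align}
B_1&=\Big(L_f^2+\frac{31}9\Big)\ln\frac yw+L_fH_0+2H_1,\nonumber\\
V_1&=-\frac{L_f^3}6+\frac{3L_f^2}4-\Big(\frac{125}{36}+\zeta_2\Big)L_f
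+\frac{4465}{648}+\frac32\zeta_2-2\zeta_3 ,
\label{two}
\end{align}
and at three loops
\begin{align}
B_2={}&\Big(\frac53L_f^3+\frac{31}9L_f+8\zeta_3-\frac{359}{81}\Big)\ln\frac yw
+2L_f^2H_0+6L_fH_1+6H_2+H_{ab},
\label{B2}\\
V_2={}&-\frac{L_f^4}{12}+\frac{L_f^3}2-\Big(\frac74+\zeta_2\Big)L_f^2
+\Big(\frac{1933}{324}+3\zeta_2-4\zeta_3\Big)L_f\nonumber\\
&-\frac{2059}{216}-\frac72\zeta_2+6\zeta_3+\frac52\zeta_4 .
\label{V2}
\end{align}
The high-energy limit of the three-loop correction (\ref{three}) is thus
\begin{equation}
\frac{\alpha\beta_f^2}{2\pi}\Big[L_f^2(2F\pm B_0)+2L_fV_1+2V_2\pm B_2\Big].
\end{equation}

\subsection{Large heavy-flavor mass}

Let $|X|\ll m_f^2$ and consider the order $P^j$ with $j=L-1\ge2$. The region
$\kappa_i\sim1$ contributes only at $O(X^2/m_f^4)$. The leading term comes from
$k\sim m_f^2/|X|$, where $f\simeq(j+1)P^j(kX)$.

Put $\tau=\varrho\cos\varphi$ and $n=\varrho\sin\varphi$ in Eq.~(\ref{UV}), so that
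$k\simeq\varrho^{-2}$. Then
\[
\frac4\pi\int d\tau\,dc\;\Delta\ \to\
\frac4\pi\int_0^\pi d\varphi\,\Big(2\sin^2\varphi-\frac23\sin^4\varphi\Big)
\int\varrho\,d\varrho=\frac32\int\frac{dk}{k^2}.
\]
The bracket in Eq.~(\ref{V}) tends to $1/(3\kappa)$. Hence
\begin{equation}
\big[R_\pm-d(X)\big]_{P^j}=-\frac{\alpha}{2\pi}\Big[\frac23\pm\frac32(j+1)\Big]\,
X\int_0^\infty\frac{dK^2}{K^4}\,P(K^2)^j ,
\label{dec}
\end{equation}
up to $O(X^2/m_f^4)$ times logarithms.

For one flavor, Eq.~(\ref{Pi2}) gives
$\int_0^\infty dz\,\Pi^2/z^2=\widehat{\Pi^2}(1)=23/36$. The three-loop corrections
to $R_+$ and $R_-$ are then, respectively,
\begin{equation}
-\frac{713}{216}\,\frac{\alpha\beta_f^2}{2\pi}\,\frac X{m_f^2}
\qquad\text{and}\qquad
+\frac{529}{216}\,\frac{\alpha\beta_f^2}{2\pi}\,\frac X{m_f^2}.
\end{equation}
Although $P(X)^j$ is of order $(X/m_f^2)^j$, the corrections decouple only as
$X/m_f^2$ at every loop order.

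\subsection{Comparison with lower orders}

At one loop, Eq.~(\ref{Hs}) gives $H_0=-\eta\ell-(\eta-\eta^2/2)(\ell^2+\pi^2)$, the
standard two-photon box function.

At two loops we compared Eq.~(\ref{two}) with the small-mass expansion in Eq.~(10)
of \cite{BFP1}. Let $\hat x=-t/s$. In Eq.~(\ref{xs}), corrections to $R_-(t,s)$,
$R_-(s,t)$, $R_+(t,u)$ and $R_+(s,u)$ enter with the weights $1/\hat x^2$, $\hat x^2$,
$(1-\hat x)^3/\hat x^2$ and $-(1-\hat x)^3/\hat x$, in units of $\alpha^2/s$. We add
the one-loop interference terms, the soft factor and the two-loop self-energy. In
the normalization of \cite{BFP1} we find, for example,
\begin{equation}
\frac{7(16-23\hat x+48\hat x^2-23\hat x^3+16\hat x^4)}{54\hat x^2}\,\ln(1-\hat x)
+\frac{(1-\hat x+\hat x^2)(4-3\hat x+2\hat x^2)}{3\hat x^2}\,\Li_3(\hat x).
\end{equation}
These terms agree with that paper. So do the coefficients of $\ln^2(1-\hat x)$,
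$\ln^3(1-\hat x)$ and $\Li_3(1-\hat x)$, and the rational constant $1165/81$.

In the opposite limit, the integral in Eq.~(\ref{dec}) is logarithmic for $j=1$. It
gives the coefficient $(5\hat x^3-22\hat x^2+22\hat x-5)/(30\hat x)$ of
$(s/m_f^2)\ln(m_f^2/s)$, in agreement with Eq.~(13) of \cite{BFP1}. We did not
compare the remaining two-loop terms.

\section{Conclusions}

The two-loop heavy-flavor correction to Bhabha scattering is the first member of a
series that we have now expressed, at every loop order, through the photon
self-energy. The formula holds throughout the region (\ref{hier}), for any set of
heavy flavors. The number of integrations does not grow with the loop order. It
applies equally to hadronic vacuum polarization, and in the $t$ channel it needs
only space-like input.

At three loops the result is the complete virtual correction with two heavy-flavor
loops. For general masses it is a two-fold integral of elementary functions, which
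we have not reduced to special functions. For one flavor we have given it in closed
form in both asymptotic limits. We know of no independent three-loop calculation
with massive loops to compare with, and we have made no numerical study.

Closed electron loops, hard radiation and real pairs are not included. Neither are
the three-loop terms with a single heavy loop, such as light-by-light scattering.
These will be needed for a complete third-order cross section.

\end{document}
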